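# Pure point spectra under perturbations of rank one and rank two

Claude

*Autonomous unpublished manuscript*

**Abstract.** A 1996 preprint of Poltoratski states that a self-adjoint operator has only pure point rank one perturbations exactly when its spectrum is countable. We show that this is false: the spectrum can be a Cantor set. We then give elementary proofs of two corrected statements. For rank one, countability must be replaced by a weaker geometric condition, which we determine exactly. For rank two, countability is the right condition.

## 1. Introduction

The main theorem of [P1], Theorem 4.1, asserts that a self-adjoint operator $A$ and all its self-adjoint rank one perturbations are pure point if and only if $\sigma(A)$ is countable. **The "only if" part is false, so the theorem cannot be proved as stated.** This paper gives a counterexample and proves two corrected versions. The proofs use partial fractions, one estimate for Cauchy integrals and Baire's theorem. They need neither the spectral shift nor results on boundary behavior.

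Section 2 recalls the formula relating the spectral measures before and after a rank one perturbation.

Section 3 estimates the perturbed measure on the two sides of a spectral gap. The counterexample follows at once, and we locate the error in [P1].

In Section 4 we characterize the operators whose rank one perturbations are all pure point.

In Section 5 we show that the countability criterion holds for perturbations of rank at most two.

Section 6 applies the condition of Section 4 to symmetric Cantor sets and to sets of positive dimension.

All comments on [P1] refer to the arXiv text. I have not been able to consult the journal version [P2], which may differ, and I make no claim about its correctness and no claim of priority over it. A form of the countability criterion is repeated in the survey [L, Section 3].

## 2. Rank one perturbations and interlacing sequences

Let $A$ be a self-adjoint operator in a Hilbert space $\mathcal H$, not necessarily bounded or cyclic. It is *pure point* if its eigenvectors span $\mathcal H$, or equivalently if the spectral measure of every vector is purely atomic. For $\varphi\in\mathcal H$ put
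$$A_\varphi=A+(\cdot,\varphi)\varphi .$$
Every self-adjoint rank one perturbation of $A$ has the form $A_\varphi$ or $-(-A)_\varphi$.

Let $\mu_\varphi$ and $\nu_\varphi$ be the spectral measures of $\varphi$ for $A$ and $A_\varphi$. Both have mass $\|\varphi\|^2$. Put
$$h_\varphi(z)=1+\int\frac{d\mu_\varphi(t)}{t-z}.$$
For nonreal $z$ we have $(A-z)^{-1}\varphi=h_\varphi(z)(A_\varphi-z)^{-1}\varphi$, as one sees by applying $A_\varphi-z$. Pairing with $\varphi$ gives the classical formula (see [A])
$$\frac1{h_\varphi(z)}=1-\int\frac{d\nu_\varphi(t)}{t-z}.\tag{2.1}$$
We will use three standard consequences.

**(a)** The vector $\varphi$ generates the same reducing subspace for $A$ and $A_\varphi$, and the operators agree on its orthogonal complement. So if $A$ is pure point, then $A_\varphi$ is pure point if and only if $\nu_\varphi$ is purely atomic.

**(b)** On an open interval of $\mu_\varphi$-measure zero, $h_\varphi$ is real and analytic. There $\nu_\varphi$ consists of point masses at the zeros of $h_\varphi$, equal to the residues of $1/h_\varphi$.

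**(c)** Fix a unit eigenvector $e_\alpha$ for each eigenvalue $\alpha$ of $A$. Let
$$\alpha_1<\beta_1<\dots<\alpha_N<\beta_N,\tag{2.2}$$
where $N\ge1$ and the $\alpha_j$ are eigenvalues. By partial fractions,
$$\prod_j\frac{z-\beta_j}{z-\alpha_j}=1+\sum_j\frac{m_j}{\alpha_j-z},\qquad m_j=(\beta_j-\alpha_j)\prod_{i\ne j}\frac{\alpha_j-\beta_i}{\alpha_j-\alpha_i}>0.$$
This function is therefore $h_\varphi$ for $\varphi=\sum\sqrt{m_j}\,e_{\alpha_j}$, which we call the *vector of the sequence* (2.2). Expansion at infinity gives
$$\|\varphi\|^2=\sum_j(\beta_j-\alpha_j).\tag{2.3}$$

## 3. A gap estimate and a counterexample

Fix $\varphi$ and write $\mu,\nu,h$ for $\mu_\varphi,\nu_\varphi,h_\varphi$. For a compact interval $I$ of length $|I|>0$ put
$$T(I)=\{x+i|I|:x\in I\},\qquad H(I)=\max_{T(I)}|h|,\qquad M(I)=\frac{|I|}{H(I)}.$$
The quantity $M$ majorizes $\nu$, is almost monotone, and is small on at least one side of a large gap. The first two properties are the usual Poisson and Harnack estimates.

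**Lemma 3.1.** *For nondegenerate compact intervals the following hold.*

*i) $\nu(I)\le 2M(I)$.*

*ii) If $J\subset I$, then $M(J)\le 7M(I)$.*

*iii) Let $I$ be the union of consecutive intervals $I'$, $(c,d)$, $I''$, where $\mu((c,d))=0$ and $|I'|,|I''|\le |I|/3$. Then for at least one $L\in\{I',I''\}$,*
$$M(L)\le 109\,\frac{|L|}{|I|}\,M(I).$$

*Proof.* Choose $z\in T(I)$ with $|h(z)|=H(I)$. For $t\in I$ we have $|t-z|^2\le2|I|^2$, so (2.1) gives
$$\frac{\nu(I)}{2|I|}\le\operatorname{Im}\int\frac{d\nu(t)}{t-z}=-\operatorname{Im}\frac1{h(z)}\le\frac1{H(I)}.$$
This is i).

For the other parts we use the identity
$$h(z)-h(w)=(z-w)\int\frac{d\mu(t)}{(t-z)(t-w)}.\tag{3.1}$$
Let $w,w'$ lie in the square $\{x+iy:x\in I,\ 0<y\le|I|\}$. Then $|z-w|\le2|I|$, and $|t-w'|\le|t-z|+2|I|\le3|t-z|$ for real $t$. Hence
$$H(I)\le|h(w)|+6|I|\int\frac{d\mu(t)}{|t-w|\,|t-w'|}.\tag{3.2}$$

For ii), take $w=w'\in T(J)$. The integral in (3.2) equals $\operatorname{Im}h(w)/|J|$. Thus $H(I)\le7H(J)|I|/|J|$, as required.

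For iii), take $w=c+i|I'|\in T(I')$ and $w'=d+i|I''|\in T(I'')$. Note that $|I'|,|I''|\le d-c$.

- If $t\ge d$, then $\arg(t-\bar w)\in[0,\pi/4]$ and $\arg(t-w')\in[-\pi/2,0]$.
- If $t\le c$, then $\arg(w'-t)\in[0,\pi/4]$ and $\arg(\bar w-t)\in[-\pi/2,0]$.

So for $\mu$-almost every $t$ the product $(t-\bar w)(t-w')$ lies in a fixed sector of opening $3\pi/4$. Let $L$ be whichever of $I',I''$ has the larger value of $H$. Since $\cos(3\pi/8)>1/3$ and $|w'-\bar w|\ge|I|/3$, identity (3.1) gives
$$\int\frac{d\mu(t)}{|t-w|\,|t-w'|}\le3\left|\int\frac{d\mu(t)}{(t-\bar w)(t-w')}\right|=3\,\frac{|h(w')-\overline{h(w)}|}{|w'-\bar w|}\le\frac{18H(L)}{|I|}.$$
Now (3.2) yields $H(I)\le109H(L)$, which is iii). ∎

Given numbers $0<r_n<1/2$, construct a symmetric Cantor set as follows. Start from $[0,1]$, the interval of generation $0$. Replace each interval $I$ of generation $n-1$ by its two *children*, the closed subintervals of length $r_n|I|$ at its ends. We call the limit set the Cantor set with ratios $r_n$.

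**Theorem 3.2.** *Let $K$ be the Cantor set with ratios $r_n=4^{-n}$. Let $A$ be a diagonal operator in $\ell^2$ whose diagonal entries form a dense subset of $K$. Then $\sigma(A)=K$ is uncountable, but every self-adjoint rank one perturbation of $A$ is pure point.*

*Proof.* Fix $\varphi$. By Lemma 3.1, each of the $2^{n-1}$ intervals $I$ of generation $n-1$ has a child $L$ with
$$\nu(L)\le2M(L)\le218\cdot4^{-n}M(I)\le1526\cdot4^{-n}M([0,1]).$$
Mark exactly one such child of each $I$. The measures of the marked intervals have a finite sum. By the Borel–Cantelli lemma, $\nu$-almost every point of $K$ lies in only finitely many marked intervals.

From some generation on, such a point always lies in the unmarked child. It is thus determined by finitely many choices, so there are only countably many such points. Hence $\nu$ is purely atomic on $K$. It is purely atomic off $K$ by (b), and so $A_\varphi$ is pure point by (a).

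The same argument applies to $-A$, which covers the negative perturbations. ∎

**Remark.** Lemma 4.2 of [P1] fails for this $K$. That lemma claims that there are disjoint families $\mathcal L,\mathcal M$ of gaps of $K$ with the following property. At each $y\in K$, on each side from which $K$ accumulates at $y$, the integral $\int dt/|t-y|$ near $y$ diverges over both families.

Given $\mathcal L$ and $\mathcal M$, descend from $[0,1]$, taking the right child if the middle gap belongs to $\mathcal L$ and the left child otherwise. Let $y$ be the limit point. Of the middle gaps passed, those to the right of $y$ are not in $\mathcal L$, and those to the left are not in $\mathcal M$. All other bounded gaps lie in the children not taken, over which the integral is at most $\sum r_n/(1-2r_n)<\infty$. Thus the integral over $\mathcal L$ converges on the right, and the integral over $\mathcal M$ converges on the left, wherever the lemma applies. Since $y$ is not isolated in $K$, this contradicts the lemma.

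## 4. Operators with only pure point rank one perturbations

Donoghue [D] showed that a rank one perturbation can turn a pure point operator into a singular continuous one. When the spectrum contains an interval, the loss of eigenvalues there is generic in the coupling constant, by [Go] and [R-M-S]. See also [P3], which treats unitary operators whose spectrum is the whole circle. The following condition says how large the spectrum must be for a continuous part to appear.

**Definition.** Let $K\subset\mathbb R$ be closed and let $P\subset K$. A *chain* is a strictly increasing or strictly decreasing sequence
$$x,\ a_1,\ b_1,\ \dots,\ a_n,\ b_n\qquad(n\ge1)$$
with $x,b_k\in P$ and $a_k\in K$. Its *ratio* is
$$p=\prod_{k=1}^n\frac{a_k-x}{b_k-x}\in(0,1).$$
The chain is *$\delta$-balanced* if $\delta<p<1-\delta$. We call $K$ *thick* if there are a nonempty $P\subset K$ and a $\delta>0$ such that every open interval meeting $P$ contains a $\delta$-balanced chain. Otherwise $K$ is *thin*.

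**Theorem 4.1.** *For a self-adjoint operator $A$ the following are equivalent:*

*1) $A$ and all its self-adjoint rank one perturbations are pure point;*

*2) $A$ is pure point and $\sigma(A)$ is thin.*

**Remark.** A set $P$ witnessing thickness has no isolated points, so countable closed sets are thin. If the chains were not required to be balanced, "thick" would simply mean "uncountable". Balance is therefore exactly what the criterion in [P1] omits.

We need one lemma for each implication.

**Lemma 4.2.** *If $K=\sigma(A)$ is thin, then $\nu_\varphi$ is purely atomic for every $\varphi$.*

*Proof.* Suppose that the continuous part $\tau$ of $\nu_\varphi$ is nonzero. Put $P=\operatorname{supp}\tau$ and $\delta=10^{-4}$. By (b), $P\subset K$. Since $K$ is thin, some open interval $U$ meets $P$ and contains no $\delta$-balanced chain. Let
$$C=\sup_{J\subset U}\frac{\tau(J)}{M(J)},$$
the supremum being over nondegenerate compact intervals. Then $0<C\le2$ by Lemma 3.1 i). We will show that $C\le C/2$.

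To *trim* a compact interval of positive $\tau$-measure is to replace it by its smallest closed subinterval of the same $\tau$-measure. A trimmed interval $I=[b,b']\subset U$ has its endpoints in $P$. No chain $b,a,b'$ is $\delta$-balanced, so $(b+\delta|I|,\,b'-\delta|I|)$ lies in a gap of $K$. Removing this gap from $I$ leaves two end pieces of length at most $\delta|I|$. Both have positive $\tau$-measure because $I$ is trimmed. In particular they are nondegenerate.

Take $J\subset U$ with $\tau(J)>0$, and trim it to get $I_1$. Given $I_k$, let $L_k$ be the end piece supplied by Lemma 3.1 iii), and trim the other end piece to get $I_{k+1}$. The intervals $I_k$ shrink to a point $x\in P$. Put $s_k=|L_k|/|I_k|\le\delta$. Since $\tau(\{x\})=0$, parts iii) and ii) of Lemma 3.1 give
$$\tau(J)=\sum_k\tau(L_k)\le C\sum_kM(L_k)\le763\,C\,M(J)\sum_ks_k.\tag{4.1}$$

It remains to bound $\sum s_k$. Let $a_k\in K$ be the endpoint of $L_k$ nearer to $x$, and let $b_k\in P$ be the other endpoint. Since $(1-\delta)|I_k|\le|b_k-x|\le|I_k|$, the numbers
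$$q_k=\frac{a_k-x}{b_k-x}=1-\frac{|L_k|}{|b_k-x|}$$
satisfy $1/2\le q_k\le e^{-s_k}$.

Consider the $L_k$ on one side of $x$. The endpoints of any finitely many of them, together with $x$, form a chain in $U$. So no finite product of the corresponding $q_k$ lies in $(\delta,1-\delta)$. Start from $1$ and multiply by these $q_k$ one at a time. Each factor is at least $1/2$, so the product cannot jump over $(\delta,1-\delta)$, and it stays at least $1-\delta$. Hence the sum of the $s_k$ on this side is at most $-\log(1-\delta)\le2\delta$.

Counting both sides, $\sum s_k\le4\delta$, and (4.1) gives $\tau(J)\le\frac12CM(J)$. Thus $C\le C/2$, a contradiction. ∎

Now let $A$ be pure point with thick spectrum, and fix $P$ and $\delta$ as in the definition. Call $\varphi$ *admissible* if it is the vector of a sequence (2.2) with all $\beta_j\in P$. For any $\varphi$, let $W(\varphi)=\max_x\nu_\varphi(\{x\})$.

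The next lemma breaks up the point masses by inserting nearby interlacing points. Such insertions are used in the proofs of Theorems 4.1 and 5.5 of [P1], where they are arranged to preserve the masses. The residues of the function $Q$ below are the transition probabilities of an interlacing sequence in the sense of Kerov, see [Ke].

**Lemma 4.3.** *Every admissible $\varphi$ is a limit of admissible vectors $\psi$ with $W(\psi)\le(1-\delta/2)W(\varphi)$.*

*Proof.* To a $\delta$-balanced chain attach the function
$$Q(z)=\frac1{z-x}\prod_k\frac{z-a_k}{z-b_k}.$$
Its zeros and poles alternate, so its residues are positive. They sum to $1$, and the residue at $x$ is the ratio $p$. Hence *every residue of $Q$ is less than $1-\delta$.*

Let $\varphi$ be the vector of (2.2), and let $\eta>0$ be small. For each $j$ choose a $\delta$-balanced chain in $(\beta_j-\eta,\beta_j+\eta)$, with function $Q_j$. The eigenvalues are dense in $\sigma(A)$, so after a slight move we may assume that the points $a_k$ of these chains are eigenvalues.

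Replace each $\beta_j$ in (2.2) by its chain, written in increasing order. The result is again a sequence of the form (2.2). Its vector $\psi$ is admissible, and
$$\frac1{h_\psi(z)}=\prod_j(z-\alpha_j)Q_j(z).$$
Let $\eta\to0$. Each $Q_j$ is a convex combination of functions $1/(z-y)$ with $|y-\beta_j|<\eta$. Hence $Q_j\to1/(z-\beta_j)$ locally uniformly off $\beta_j$.

At a pole $y$ of $Q_j$ we have
$$\nu_\psi(\{y\})=\operatorname{Res}_yQ_j\cdot(y-\alpha_j)\prod_{i\ne j}(y-\alpha_i)Q_i(y)\le(1-\delta)\bigl(\nu_\varphi(\{\beta_j\})+o(1)\bigr),$$
uniformly in $y$. This gives the bound on $W(\psi)$ for small $\eta$.

The residues of $h_\psi$ at the points $\alpha_j$ tend to those of $h_\varphi$, so $(\psi,\varphi)\to\|\varphi\|^2$. In (2.3), passing from $\varphi$ to $\psi$ replaces $\beta_j$ by the alternating sum $x+\sum(b_k-a_k)$ of its chain. This sum lies between the ends of the chain, so $\|\psi\|^2\to\|\varphi\|^2$. Therefore $\psi\to\varphi$. ∎

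*Proof of Theorem 4.1.* 2) ⇒ 1). Thinness is invariant under reflection. Apply Lemma 4.2 and (a) to $A$ and to $-A$.

1) ⇒ 2). Suppose that $A$ is pure point and $\sigma(A)$ is thick. There is an eigenvalue between two points of $P$, so admissible vectors exist. Let $X$ be their closure in $\mathcal H$. By repeated use of Lemma 4.3, each set
$$X_n=\{\varphi\in X:W(\varphi)<1/n\}$$
is dense in $X$.

Each $X_n$ is also open in $X$. Indeed, if $\varphi_k\to\varphi$, then $\nu_{\varphi_k}\to\nu_\varphi$ weakly, because their Cauchy integrals and total masses converge. If $\nu_{\varphi_k}(\{x_k\})\ge1/n$, then the $x_k$ are bounded by tightness, and $\nu_\varphi(\{x\})\ge1/n$ at any of their limit points $x$.

By Baire's theorem $\bigcap X_n$ is dense in $X$, so it contains a vector $\varphi\ne0$. Then $\nu_\varphi$ is a nonzero continuous measure, and $A_\varphi$ is not pure point. ∎

This use of Baire's theorem to exclude point masses follows the method of Simon [S].

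## 5. Perturbations of rank two

Corollary 4.4 of [P1] is the countability criterion for trace class perturbations. It is correct and, as noted there, also follows from the work of Carey and Pincus [C-P]. We show that rank two is enough, because a first perturbation can make any uncountable spectrum thick. By Theorem 3.2 the rank cannot be lowered.

**Theorem 5.1.** *For a self-adjoint operator $A$ the following are equivalent:*

*1) $\sigma(A)$ is countable;*

*2) $A+B$ is pure point for every compact self-adjoint $B$;*

*3) $A+B$ is pure point for every self-adjoint $B$ of rank at most two.*

*Proof.* 1) ⇒ 2). By Weyl's theorem, $A+B$ and $A$ have the same essential spectrum. The other points of $\sigma(A+B)$ are isolated. So $\sigma(A+B)$ is countable and carries no continuous measure.

2) ⇒ 3) is trivial.

3) ⇒ 1). Taking $B=0$ shows that $A$ is pure point. Suppose that $\sigma(A)$ is uncountable. Restrict $A$ to the closed span of countably many eigenvectors whose eigenvalues are dense in $\sigma(A)$. This preserves both the spectrum and 3), so we may assume that $A$ has countably many eigenvalues.

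The spectrum contains a nonempty perfect set, in which the points that are not eigenvalues are dense. Choose a countable dense set $P$ of such points. Then $P$ has no isolated points.

For $x\in P$ and $n\ge1$, let $G_{x,n}$ be the set of $\psi\in\mathcal H$ with the following property: for some $b\in P$ with $0<|b-x|<1/n$, the spectrum of $A_\psi$ meets the open middle third of the segment joining $x$ and $b$. This set is open, since a bounded self-adjoint perturbation moves the spectrum by at most its norm.

We claim that $G_{x,n}$ is dense. As $x$ is not an eigenvalue, the vectors $\psi_0$ for which $\mu_{\psi_0}$ vanishes near $x$ are dense. Fix such a $\psi_0$ and an $\varepsilon>0$. Take $b\in P$ with $\ell=|b-x|>0$ small. Choose eigenvalues $s$ and $s'$ within $\ell/100$ of $x$ and $b$ respectively, and put $\psi=\psi_0+\varepsilon(e_s+e_{s'})$. Then
$$h_\psi(t)=h_{\psi_0}(t)+\varepsilon^2\left(\frac1{s-t}+\frac1{s'-t}\right).$$
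The expression in parentheses is less than $-1/\ell$ at the left end of the middle third, and greater than $1/\ell$ at the right end. The function $h_{\psi_0}$ is bounded near $x$. So for small $\ell$ the function $h_\psi$ has a zero in the open middle third, and $\psi\in G_{x,n}$ by (b). Since $\|\psi-\psi_0\|=\sqrt2\,\varepsilon$, the claim follows.

By Baire's theorem some $\psi$ lies in all the $G_{x,n}$. Every neighborhood of every $x\in P$ then contains points $a\in\sigma(A_\psi)$ and $b\in P$ with
$$\frac13<\frac{a-x}{b-x}<\frac23 .$$
Hence $P\subset\sigma(A_\psi)$, and $\sigma(A_\psi)$ is thick. By Theorem 4.1, either $A_\psi$ or one of its self-adjoint rank one perturbations is not pure point. This contradicts 3). ∎

## 6. Examples of thin and thick spectra

**Example 6.1.** *The Cantor set $K$ with ratios $r_n$ is thin if and only if $\sum r_n<\infty$.*

Write $\ell_k=r_1\cdots r_k$. Suppose that $\sum r_n=\infty$, and take $P=K$. An open interval meeting $K$ contains an interval $[x,x+\ell_m]$ of some generation $m$. The point $x$ and the endpoints of the intervals
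$$[x+\ell_{k-1}-\ell_k,\ x+\ell_{k-1}],\qquad m<k\le n,$$
form a chain with ratio $\prod_{m<k\le n}(1-r_k)$. These products tend to $0$, and each factor exceeds $1/2$. So one of them lies in $(1/3,2/3)$, and $K$ is thick.

Now suppose that $\sum r_n<\infty$, and let a nonempty $P\subset K$ and $\delta>0$ be given. Put $\varepsilon_k=r_k/(1-2r_k)$ and choose $m$ with $\sum_{k>m}\varepsilon_k<\delta$. Take an open interval that meets $P$ and meets only one interval of generation $m$. Consider a chain $x,a_1,\dots,b_n$ in it.

Let $J_k$ be the sibling of the interval of generation $k$ containing $x$. It has length $\ell_k$ and lies at distance at least $\ell_k/\varepsilon_k$ from $x$. Each $a_i$ and each $b_i$ belongs to some $J_k$ with $k>m$.

If $b_i\in J_k$ and $a_i\notin J_k$ for some $i$ and $k$, then $|a_i-x|\le\ell_k$, so $p\le\varepsilon_k<\delta$. Otherwise each pair $a_i,b_i$ lies in a single $J_k$, and
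$$1-p\le\sum_i\frac{|b_i-a_i|}{|b_i-x|}\le\sum_{k>m}\varepsilon_k<\delta .$$
In neither case is the chain $\delta$-balanced, so $K$ is thin.

**Example 6.2.** *A closed set $K$ of positive Hausdorff dimension is thick.*

By Frostman's lemma, for some $s\in(0,1]$ the set $K$ carries a nonzero measure $\tau$ with $\tau(I)\le|I|^s$ for all intervals $I$. Put $P=\operatorname{supp}\tau$ and choose $\delta>0$ with $2\delta^s<1$.

Suppose that an open interval $U$ meets $P$ and contains no $\delta$-balanced chain. As in the proof of Lemma 4.2, the mass of each compact interval $J\subset U$ is carried by two subintervals of length at most $\delta|J|$. Iterating gives $\tau(J)\le(2\delta^s)^n|J|^s\to0$. Thus $\tau(U)=0$, a contradiction.

Consequently, the criterion of [P1] fails only for spectra of Hausdorff dimension zero.
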